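\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\CC{\mathbb C}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\VV{\mathbb V}\def\SS{\mathbb S}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}\def\cT{{\mathcal T}}\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}
\def\o{\omega}\def\s{\sigma}\def\ot{\otimes}\def\op{\oplus}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Legendrian varieties and variations of Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP V$ be a smooth Legendrian variety of dimension at least two,
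with a half-canonical line bundle. We show that the quotients of its module of
sections by Lagrangian spaces of linear forms are the Hodge bundles of polarized
variations of Hodge structure on an open subset of the Lagrangian Grassmannian.
The Chern class identity of Landsberg and Manivel turns out to be the case of
equality in a Bogomolov--Gieseker inequality. The exceptional subadjoint
varieties give a series of variations of Calabi--Yau type, whose second member
has the Hodge numbers of double EPW sextics.
\end{abstract}
\maketitle

\section{Introduction}

Let $(V,\o)$ be a complex symplectic vector space of dimension $2n+2$. An
irreducible variety $X\subset\PP V$ is {\it Legendrian} if its affine cone is
Lagrangian. Much of the interest in these varieties came from the
LeBrun--Salamon conjecture, of which proofs have now been given \cite{OAI,HLW}:
the Legendrian varieties that come from contact Fano manifolds are homogeneous.
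But there are many others. Every curve has a Legendrian embedding \cite{Br}.
Landsberg and Manivel \cite{LM} found the first inhomogeneous smooth Legendrian
surfaces, and Buczy\'nski \cite{Bu} obtained examples in every dimension.

One would like to know what all these varieties have in common. The basic
constraint found in \cite{LM} is the identity
\begin{equation}\label{LM}
c_1^2-2c_2=2hc_1-(n+1)h^2,
\end{equation}
where $h$ is the hyperplane class. An equality between Chern classes of degree
two often signals a flat bundle, as it does for ball quotients. We show that
this is the case here. The flat bundle lives on an open subset of the
Lagrangian Grassmannian $G=G_\o(n+1,V)$, and it is a variation of Hodge
structure.

\smallskip
We always suppose that $X$ is not a linear space. Its {\it Chow divisor} and
the complement of this divisor are
$$\Delta=\{W\in G\mid \PP W\cap X\neq\emptyset\},\qquad U=G-\Delta .$$
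We identify $V$ with $V^*$ by $\o$. A Lagrangian space $W$ is then also the
space of linear forms that vanish on it, and $T_WG=S^2W^*=S^2(V/W)$. For a
sheaf $\Theta$ on $X$, let
$$E=\bigoplus_{j\in\ZZ}H^0(X,\Theta(j)),\qquad
A(W)=E/WE=\bigoplus_jA_j(W).$$
Tangent vectors to $G$ are quadrics, so multiplication defines a map
\begin{equation}\label{theta}
\theta: T_WG\ot A_j(W)\longrightarrow A_{j+2}(W).
\end{equation}

When $X$ is smooth, we call a line bundle $\Theta$ {\it half-canonical} if
$2\Theta-K_X$ is numerically a rational multiple of $h$. For example $\cO_X$ is
half-canonical if $X$ has Picard number one, or trivial canonical bundle.

\begin{theo}\label{main}
Let $X\subset\PP V$ be a smooth Legendrian variety of dimension $n\ge2$, and
$\Theta$ a half-canonical line bundle. Then the spaces $A_j(W)$ form vector
bundles on $U$, whose ranks add up to $\deg X$. Those with $j$ even are the
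Hodge bundles of a polarized complex variation of Hodge structure $\VV^+$, with
Kodaira--Spencer map $\theta$. Likewise those with $j$ odd define a variation
$\VV^-$.

Each of $\VV^\pm$ is irreducible or zero. Its local monodromy at a general
point of $\Delta$ differs from a scalar by an endomorphism of rank at most one.
\end{theo}

Thus $A(W)$ behaves like the Jacobian ring of a hypersurface in Griffiths'
theory, and $\Delta$ like a discriminant, although no family of varieties is
given. We deduce Theorem \ref{main} from an inequality which also holds for
curves and for singular varieties.

\begin{theo}\label{ineq}
Let $X\subset\PP V$ be a Legendrian variety of dimension $n\ge1$, smooth in
codimension one, of degree $d$ and sectional genus $g$. Let $\Theta$ be a sheaf
of rank one such that $E$ is a finitely generated Cohen--Macaulay module. Write
its Hilbert series as $\sum a_jT^j/(1-T)^{n+1}$, and let
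$\mu=\frac1d\sum ja_j$. Then
\begin{equation}\label{var}
\sum_j(j-\mu)^2a_j\le\frac{d+g-1}{3}.
\end{equation}
If equality holds, then so do the conclusions of Theorem \ref{main}.
\end{theo}

On a Legendrian curve every line bundle $\Theta$ satisfies the hypothesis. Its
direct image by a linear projection to $\PP^1$ is $\bigoplus\cO(-j)^{a_j}$, and
\eqref{var} says that this bundle is close to being balanced. We call a pair
$(X,\Theta)$ {\it extremal} when equality holds in \eqref{var}.

\smallskip
The closest earlier results that we know concern two particular spaces $V$.
O'Grady \cite{OG} studied a period map for the Lagrangian subspaces of
$\Lambda^3\CC^6$ that miss $G(3,6)$, defined by double EPW sextics; see
\cite{DK} for its relation with Gushel--Mukai varieties. Very recently a period
map for the Lagrangian subspaces of $S^3\CC^2\op S^3\CC^2\op S^3\CC^2$ was
constructed from Calabi--Yau threefolds \cite{JS}. Our theorems apply in both
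settings, to $G(3,6)$ and to the join of three twisted cubics. They also apply
to the other exceptional subadjoint varieties. In particular $G_\o(3,6)$ gives
a complex hyperbolic structure on a moduli space of dimension seven, and the
spinor variety $\SS_6$ gives a variation with Hodge numbers $(1,70,70,1)$
(Corollary \ref{sub}). We do not prove that our variations are of geometric
origin, nor that they coincide with those of \cite{OG,JS}.

The method, which produces a variation of Hodge structure from a stable Higgs
bundle with vanishing Chern classes, is Simpson's \cite{S1}. We use it in the
form due to Mochizuki \cite{M1}. The case of equality in \eqref{var} has the
same shape as Hertling's formula for the variance of the spectrum of a
quasi-homogeneous singularity \cite{He}. We were also guided by the
quantization of Lagrangian submanifolds \cite{DS}, and by the Cohen--Macaulay
property of certain Hodge filtrations in representation theory \cite{DM}, but
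we use neither.

\smallskip
In \S2 we restrict everything to a general surface in $G$, on which $\Delta$
cuts a curve with cusps. In \S3 we modify the Higgs sheaf \eqref{theta} along
this curve, compute the Chern classes of the result, and prove that it is
stable. The right hand side of \eqref{var} comes from the cusps. The two
theorems are proved in \S4, and \S5 is devoted to examples.

\section{The Chow divisor}

Until \S4.3, the pair $(X,\Theta)$ is as in Theorem \ref{ineq}. In particular
$\Theta$ is invertible on the smooth locus of $X$, and $H^q(X,\Theta(j))=0$ for
$0<q<n$ and all $j$. For $W\in U$, a basis of $W$ is a regular sequence on $E$,
so $\dim A_j(W)=a_j$.

Let $N=\dim G=\binom{n+2}{2}$, let $\cW$ be the tautological bundle, and let
$\s=c_1(\cW^*)=c_1(\cO_G(1))$. Since $V/\cW=\cW^*$, we have
$$ch_2(\cW)=0,\qquad c_2(\cW)=\s^2/2.$$
By a {\it general surface} $S\subset G$ we mean an intersection of $N-2$
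hypersurfaces of arbitrary degrees, each general with respect to the previous
ones. We set $v=\s^2\cdot S$.

\subsection{The incidence variety}
Let
$$\Lambda=\{(x,W)\in X\times G\mid x\in\PP W\}.$$
This is the zero locus of a section of $\cO_X(1)\boxtimes\cW^*$. It is a bundle
over $X$ with fiber $G_\o(n,x^\perp/x)$, so it is irreducible of dimension
$N-1$. The projection $\nu:\Lambda\to G$ has image $\Delta$.

\begin{lemm}\label{curve}
For a general surface $S$, the curve $\Gamma=\nu^{-1}(S)$ is smooth and
irreducible, and lies over the smooth locus of $X$. It is the normalization of
$\Delta\cap S$, which has class $d\s$. Moreover:
\begin{enumerate}
\item the conormal direction of the branch of $\Delta\cap S$ at $(x,W)$ is the
nonzero linear form $q\mapsto q(x,x)$ on $T_WS$;
\item every branch is smooth or an ordinary cusp, and the number of cusps is
$\kappa=v(d+g-1)$;
\item $\xi\cdot\Gamma=\frac v2\,\xi h^{n-1}$ for every divisor class $\xi$ on
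$X$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $X$ is not linear, its span is not isotropic, and $\o(x,y)$ does not
vanish identically on $X\times X$. The triples $(x,y,W)$ with $x\ne y$ in
$X\cap\PP W$ therefore depend on at most $2n-1+\binom n2=N-2$ parameters. So
$\nu$ is birational onto $\Delta$, and the statements on $\Gamma$ follow from
Bertini's theorems. The class of $\Lambda$ is
$$c_{n+1}(\cO_X(1)\boxtimes\cW^*)=h^n\s+h^{n-1}\s^2/2+\cdots .$$
This gives the class of $\Delta$, and also (3), which can be computed on a
resolution of $X$.

Let $x$ be a smooth point of $X$, with affine tangent space $\hat T_x$. A
tangent vector to $\Lambda$ at $(x,W)$ is a pair
$(\dot x,q)\in\hat T_x/x\times S^2W^*$ such that $q(x,\cdot)=\o(\dot x,\cdot)$
on $W$. As $\hat T_x$ is isotropic, $q(x,x)=0$. Hence $d\nu$ takes values in
the hyperplane $x^2=0$ of $T_WG$. As a map to this hyperplane, it is the
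identity on $S^2(W/x)^*$, and it induces on the quotients the pairing
$$\rho:\hat T_x/x\longrightarrow (W/x)^*$$
defined by $\o$. The ramification divisor $R=\{\det\rho=0\}$ has class
$K_X+(n-1)h+\s$. It is reduced, since it cuts a Schubert divisor on each fiber
of $\Lambda\to X$.

By Bertini, $S$ is transverse to $\nu$ and $\Gamma$ is transverse to $R$. The
first condition means that the annihilator of the image of $d\nu$ injects into
$T^*_WS$, which proves (1). The second means that the differential of
$\Gamma\to S$ has simple zeros at the points of $\Gamma\cap R$, and no other
zeros. So the singular branches have multiplicity two. At such a point the
tangent line to $\Gamma$ is spanned by a vector $(u,0)$, with
$u\in\hat T_x\cap W$ not proportional to $x$. The derivative of $x^2$ along
this vector is $2xu$. The forms $x^2$ and $xu$ are independent and annihilate
the image of $d\nu$, so they remain independent on $T_WS$. Thus the tangent
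line to the branch turns to first order, and the branch is an ordinary cusp.
Finally
$$\kappa=R\cdot\Gamma=\tfrac v2(2g-2)+dv. \qedhere$$
\end{proof}

Several branches may pass through the same point of $S$. We will not need to
know how they meet.

\subsection{A Koszul complex}
On $G$, or on $S$, consider the coherent sheaves
$$\cA_j=\operatorname{coker}(\cW\ot E_{j-1}\to\cO\ot E_j),\qquad
\cM_j=\nu_*\Theta(j).$$
The first has fibers $A_j(W)$ and is globally generated. The second is
supported on $\Delta$. Restriction of sections defines a map $\cA_j\to\cM_j$,
whose kernel we call $\cK_j$.

The operators $\theta(q)$ commute with one another, so $\theta$ is a Higgs
field. They act on $\cM=\bigoplus\cM_j$ as multiplication by $q(x,x)$, and they
preserve $\cK$. By Lemma \ref{curve}(1), a vector field tangent to a branch
kills the corresponding summand of $\cM$, while a vector field transverse to it
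acts bijectively.

From now on we work on $S$.

\begin{lemm}\label{koszul}
The complex $\Lambda^\bullet\cW\ot E_{j-\bullet}$ is a resolution of $\cA_j$,
and $\cK_j$ is a subsheaf of a direct sum of copies of $\cO_S(-1)$.
\end{lemm}

\begin{proof}
On $X\times S$, the Koszul complex with terms
$\Theta(j-i)\boxtimes\Lambda^i\cW$ is a resolution of $\Theta(j)_{|\Gamma}$.
Push it forward to $S$. We get a spectral sequence
$$E_1^{-i,q}=\Lambda^i\cW\ot H^q(X,\Theta(j-i)),\qquad 0\le i\le n+1,$$
whose abutment is $\cM_j$, placed in degree zero. Only the rows $q=0$ and $q=n$
are nonzero, and the only differential between them goes from position
$(-n-1,n)$ to position $(0,0)$. So the bottom row is exact in negative degrees,
and $\cK_j$ is isomorphic to a subsheaf of
$\Lambda^{n+1}\cW\ot H^n(X,\Theta(j-n-1))$.
\end{proof}

In particular the torsion of $\cA_j$ injects into $\cM_j$. So $\cA_j$ has no
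subsheaf supported at a point, and it has homological dimension at most one.

\begin{lemm}\label{range}
If $j>\mu-1$, the map $\cA_j\to\cM_j$ is onto at the general point of
$\Delta\cap S$. If $j<\mu+1$, the sheaf $\cA_j$ is torsion free.
\end{lemm}

\begin{proof}
Some $a_k$ with $k\le\mu$ is nonzero. Hence $E_j\ne0$ for $j>\mu-1$. This gives
the first claim, since $\Gamma$ passes through a general point of $\Lambda$.

Suppose that $\cA_j$ has torsion. This torsion maps onto $\cM_j$ generically,
so $\cK_j$ and $\cA_j/\text{torsion}$ agree in codimension one. The second
sheaf is globally generated, and by Lemma \ref{koszul} this is only possible if
the rank $a_j$ is zero. Multiplying by a general linear form, we see that
$\cA_k$ has torsion for all $k\ge j$. So $a_k=0$ for $k\ge j$, and
$\mu\le j-1$.
\end{proof}

\section{A parabolic Higgs bundle}

We fix a parity for the index $j$. Direct sums and sums over $j$ are taken over
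the integers of that parity.

\subsection{The construction}
Choose an embedded resolution $\tilde S\to S$ of $\Delta\cap S$, and let $D$ be
the reduced total transform, a divisor with simple normal crossings. Let $\cS$
be the orbifold obtained from $\tilde S$ by extracting a root of each component
of $D$, and let $\pi:\cS\to S$ be the projection. We take the order of the
roots so divisible that all the fractional divisors below are Cartier. Vector
bundles on $\cS$ with a logarithmic Higgs field correspond to parabolic Higgs
bundles on $(\tilde S,D)$, with the same Chern characters; see \cite{IS}.

Write $[r]_0^m$ for the point of the interval $[0,m]$ closest to $r$. We attach
to $j$ the rational numbers
$$b=\frac{j-\mu+1}{2},\qquad \beta=[b]_0^1,\qquad
p=[3b+\tfrac12]_0^4,\qquad q=[p-1]_0^2 .$$
We add the index $j$ to them when needed. When $j$ is replaced by $j+2$, the
number $b$ increases by one, $\beta$ by at most one, and $p,q$ by at most
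three.

We define a quotient $\cN_j$ of $\pi^*\cM_j$. Locally on $S$, the sheaf $\cM_j$
is a direct sum over the branches of $\Delta\cap S$, and we treat each summand
separately.

\medskip\noindent{\it Smooth branches}. If the branch has equation $t=0$, we
let
$$\cN_j=\pi^*\cM_j/t^\beta\pi^*\cM_j.$$

\noindent{\it Cusps}. Choose analytic coordinates $(y,t)$ on $S$ in which the
branch is $u\mapsto(u^2,u^3)$. Its equation is $\delta=t^2-y^3$, and its
conormal direction is $2dt-3u\,dy$. We trivialize the line bundles
$\Theta(j)_{|\Gamma}$ so that $\theta$ acts on $\cM_j=\CC\{u\}$ by this form.
The module $\cM_j$ has generators $e_0=1$ and $e_1=u$, and relations
$$k_0=te_0-ye_1,\qquad k_1=te_1-y^2e_0 .$$
Note that $tk_0+yk_1=\delta e_0$.

The ideal $(y^3,t^2)$ becomes invertible on $\tilde S$. We write it as
$\cO(-6Z)$. Its multiplicity is six, so
$$Z^2=-1/6 .$$
If $z$ is a local equation of $Z$ on $\cS$, then
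$$y=z^2y',\qquad t=z^3t',\qquad \delta=z^6\delta',$$
where $y'$ and $t'$ have no common zero. Let $\Delta'$ be the divisor of
$\delta'=t'^2-y'^3$. A neighborhood of the fiber of $\pi$ is covered by the two
open sets $\cU_1=\{\delta'\ne0\}$ and $\cU_2=\{y't'\neq0\}$.

On $\cU_1$, we let $\cN_j$ be the quotient of $\pi^*\cM_j$ by $z^pe_0$ and
$z^{\max(p-1,0)}e_1$. On $\cU_2$, the function $t/y$ is $z$ times a unit. With
$e'=e_1-(t/y)e_0$ we have
$$\pi^*\cM_j=(\cO/z^4\delta')\,e_0\op(\cO/z^2)\,e',$$
and we let
$$\cN_j=(\cO/z^p\delta'^\beta)\,e_0\op(\cO/z^q)\,e' .$$
The two definitions agree on $\cU_1\cap\cU_2$. Outside $Z$ they agree with the
definition for smooth branches. For $b\le-1/6$ we have $\cN_j=0$.

\bigskip\noindent{\bf Fact 1}. For every vector field $\xi$ on $\cS$ which is
logarithmic along $D$, the operator $\theta(\xi)$ induces a map
$\cN_j\to\cN_{j+2}$.

\begin{proof}
On a smooth branch, $\theta(\xi)$ is a multiple of $\xi(t)\in t\cO$, so it
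kills $\pi^*\cM_j$. At a cusp we have $\xi(y)\in z^2\cO$, $\xi(t)\in z^3\cO$
and $\xi(\delta)\in\delta\cO$. Therefore
$$\theta(\xi)e_0\in z^3\cO e_0+z^2\cO e_1,\qquad
\theta(\xi)e_1\in z^4\cO e_0+z^3\cO e_1,$$
and this proves the claim on $\cU_1$. On $\cU_2$ we can write the image of
$\xi$ in $\pi^*TS$ as
$$\frac{\xi(y)}{2y}(2y\partial_y+3t\partial_t)+f\partial_t.$$
The first term has a regular coefficient, and acts by zero. Applying this
expression to $\delta$ gives $tf\in\delta\cO$. So $\theta(\xi)$ is
multiplication by $2f\in z^3\delta'\cO$, which proves the claim on $\cU_2$.
\end{proof}

Let $\cL=\cO_{\cS}(\frac1{2d}\pi^*\Delta)$. This line bundle is trivial over
$U$ and has class $\s/2$. We define
$$\cH_j^\circ=\ker(\pi^*\cA_j\to\cN_j),\qquad
\cH=\bigoplus_j(\cH_j^\circ)^{**}\ot\cL .$$
This is a vector bundle on $\cS$. By Fact 1 it has a logarithmic Higgs field,
and over $S\cap U$ it coincides with $(\bigoplus\cA_j,\theta)$.

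\subsection{Chern classes}
Let $\varphi(b)=2b\beta-\beta^2$, where $\beta=\beta(b)=[b]_0^1$. This function
equals $0$, $b^2$ and $2b-1$ on the intervals $b\le0$, $0\le b\le1$ and
$b\ge1$ respectively. For $b\ge0$,
\begin{equation}\label{sums}
\sum_{i\ge0}\beta(b-i)=b,\qquad \sum_{i\ge0}\varphi(b-i)=b^2 .
\end{equation}

\noindent{\bf Fact 2}. With sums over all integers $k$, we have
$$c_1(\pi^*\cA_j\ot\cL)=\sum_ka_k\,\beta\Big(\frac{j-k+1}2\Big)\s,\qquad
ch_2(\pi^*\cA_j\ot\cL)=\frac v2\sum_ka_k\,\varphi\Big(\frac{j-k+1}2\Big).$$

\begin{proof}
Let $w_i$ be the Chern roots of $\cW$, so that $\sum w_i=-\s$ and
$\sum w_i^2=0$. By Lemma \ref{koszul}, $ch(\cA_j)e^{\s/2}$ is the coefficient
of $T^j$ in
$$\Big(\sum_ka_kT^k\Big)e^{\s/2}\prod_i\frac{1-Te^{w_i}}{1-T}
=\Big(\sum_ka_kT^k\Big)\Big(1+P\s+P^2\frac{\s^2}2\Big).$$
Here $P=\frac12+T+T^2+\cdots$, and $P^2=\frac14+T+2T^2+3T^3+\cdots$. Since
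$\cA_j$ has homological dimension at most one, its Chern character commutes
with $\pi^*$.
\end{proof}

\noindent{\bf Fact 3}. The class $c_1(\cN_j\ot\cL)$ equals $d\beta\s$ modulo
exceptional curves, and
$$ch_2(\cN_j\ot\cL)=\frac{dv}2\,\varphi(b)+\kappa\,e(b),$$
where the function $e$ vanishes outside $[-\frac16,\frac76]$ and satisfies
$\sum_{i\in\ZZ}e(b+i)=\frac1{24}$.

\begin{proof}
Let $\Gamma_0$ be the cuspidal curve obtained from $\Delta\cap S$ by separating
its branches. It lies in a germ of surface which maps to $S$ by a local
isomorphism. As $\cN_j$ is defined branch by branch, we may compute on this
germ.

By Lemma \ref{curve}, the conormal directions form the line bundle
$\cO_\Gamma(-2h)$, of degree $-dv$. The form $d\delta$ vanishes to order three
at each cusp, so
$$\Gamma_0^2=dv+3\kappa .$$
On a general curve section of $X$, the Euler characteristic of $\Theta(j)$ is
$\sum_ka_k(j-k+1)=2bd$, so its degree is $2bd+g-1$. By Lemma \ref{curve}(3),
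its degree on $\Gamma$ is
$$m=(2b-1)\frac{dv}2+\frac\kappa2 .$$
Let $\cL_0\subset\cM_j$ be the line bundle on $\Gamma_0$ generated by $e_0$ at
the cusps. It has degree $m$ and colength $\kappa$. We claim that
\begin{equation}\label{eps}
ch_2(\cN_j)=\beta m-\frac{\beta^2}{2}\Gamma_0^2+\kappa\,\varepsilon,\qquad
\varepsilon=
\begin{cases}
\frac1{12}\big((p-6\beta)^2+q^2\big)& \text{if } b\le\frac56,\\[2pt]
2\beta-1+\frac1{12}(6\beta-p-2)^2& \text{if } b\ge\frac56 .
\end{cases}
\end{equation}
To prove this, let $Z$ denote the sum of the divisors attached to all the
cusps. Then $Z^2=-\kappa/6$ and $\pi^*\Gamma_0=6Z+\Delta'$.

If $b\le5/6$, then $p\le3$. On $\cU_1$ the relations $k_0$ and $k_1$ are
combinations of $z^pe_0$ and $z^qe_1$. The two charts give an exact sequence
$$0\to\pi^*\cL_0\ot\cO_Y\to\cN_j\to\cO_{qZ}\to0,$$
where $Y=pZ+\beta\Delta'=\beta\pi^*\Gamma_0+(p-6\beta)Z$. So
$ch_2(\cN_j)=\beta m-Y^2/2-q^2Z^2/2$, as claimed.

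If $b\ge5/6$, then $3\le p\le4$. Near a cusp let
$\cB=\cO e_0\op\cO z^{-1}e_1$. In both charts, $\cN_j$ is the quotient of
$\cO e_0\op\cO e_1$ by
$$\cQ=\cO k_0+z^p\delta'^\beta\cB .$$
The section $z^{-3}k_0$ of $\cB$ vanishes nowhere, and modulo this section
$k_1$ is $z^4\delta'$ times a generator. Hence $\cQ/\cO k_0$ is a line bundle,
on which $k_1$ vanishes along
$$Y=(4-p)Z+(1-\beta)\Delta'=(1-\beta)\pi^*\Gamma_0+(6\beta-p-2)Z .$$
It follows that the kernel of $\pi^*\cM_j\to\cN_j$ is
$\pi^*\cL_1\ot\cO_Y(Y)$. Here $\cL_1$ is the line bundle on $\Gamma_0$ which
equals $\cL_0(-\Gamma_0)$ outside the cusps, and which is generated by $k_1$ at
the cusps. Modulo $k_0$ we have $\delta e_0=yk_1$, and $y=u^2$. So
$\deg\cL_1=m-\Gamma_0^2+2\kappa$, and
$$ch_2(\cN_j)=\Big(m-\frac{\Gamma_0^2}2+\kappa\Big)
-(1-\beta)(m-\Gamma_0^2+2\kappa)-\frac{Y^2}2 .$$
This proves \eqref{eps}. In both cases we can also read off $c_1(\cN_j)$.

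Twisting by $\cL$ adds $\beta dv/2$ to $ch_2$. We obtain the stated formula,
with $e=\varepsilon+\beta(1-3\beta)/2$. Substitution shows that $e=0$ outside
$[-\frac16,\frac76]$, and that $e=\frac1{24}$ on $[\frac16,\frac56]$. For
$|b|\le\frac16$, the two numbers $e(b)$ and $e(b+1)$ are, in some order,
$$\frac{(1-6|b|)^2}{48}\qquad\text{and}\qquad
\frac{(1-6|b|)^2}{48}+\frac{|b|(1-3|b|)}2 .$$
Their sum is $\frac1{24}$.
\end{proof}

\begin{prop}\label{chern}
The class $c_1(\cH)$ is a combination of exceptional curves, and
$$ch_2(\cH)\ \ge\ \frac v8\Big(\sum_{k\in\ZZ}(k-\mu)^2a_k-\frac{d+g-1}3\Big).$$
\end{prop}

\begin{proof}
Fix a large $J$ of the chosen parity, and consider the virtual sheaf
$\sum_{j\le J}(\pi^*\cA_j-\cN_j)\ot\cL$. By Facts 2 and 3 and by \eqref{sums},
its first Chern class is exceptional, and its $ch_2$ is
$$\frac v8\Big(\sum_ka_k(J-k+1)^2-d(J-\mu+1)^2\Big)-\frac\kappa{24}.$$
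This is the right hand side of the inequality.

Let $\cC_j$ be the cokernel of $\pi^*\cA_j\to\cN_j$, and $\cT_j$ the torsion of
$\cH_j^\circ$. Both are supported on finitely many fibers of $\pi$. For $\cC_j$
this is clear if $\beta=0$, and follows from Lemma \ref{range} if $\beta>0$.
For $\cT_j$ it follows from Lemma \ref{range} if $\beta<1$, and from the fact
that $\cK_j$ is torsion free if $\beta=1$. This proves the statement on $c_1$.
Passing from a torsion free sheaf to its double dual can only increase $ch_2$.
So it remains to check that $ch_2(\cC_j)\ge0$ and $ch_2(\cT_j)\le0$.

Near a fiber of $\pi$, the sheaf $\cC_j$ is a quotient of a trivial bundle. It
is therefore an iterated extension of sheaves $\cO/I$, where $I$ has finite
colength in $\cO(-Y)$ for some effective exceptional divisor $Y$. For these,
$ch_2(\cO/I)\ge-Y^2/2\ge0$.

Near a fiber we also have an exact sequence
$0\to\cO^r\to\cO^s\to\pi^*\cA_j\to0$. So $\cT_j=\cF/\cO^r$, where $\cF$ is
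torsion free of rank $r$. The previous argument applies to $\cO^r/\cF^*$, and
by duality
$$ch_2(\cT_j)\le ch_2(\cF^{**}/\cO^r)=-ch_2(\cO^r/\cF^*)\le0. \qedhere$$
\end{proof}

\subsection{Stability}
We measure degrees with $\pi^*\s$, so that exceptional curves play no role and
$\cH$ has degree zero.

\begin{prop}\label{stable}
Every Higgs subsheaf of $\cH$ of intermediate rank has degree at most $-v/2$.
\end{prop}

\begin{proof}
Replacing the subsheaf by its associated graded for the filtration by $j$, we
may suppose that it is graded. We may also suppose that it is saturated. Let
$\cF_j\subset\cA_j$ be the largest subsheaf with the same generic fiber as its
component of degree $j$. Then $\bigoplus\cF_j$ is preserved by $\theta$. Let
$j_0$ be the first index with $\beta_j>0$, so that $\beta_j=1$ for $j>j_0$. All
the statements below hold outside finitely many fibers of $\pi$.

Suppose first that $\cF_j\subset\cK_j$ for all $j\le j_0$. For $j>j_0$ we have
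$\cH^\circ_j=\pi^*\cK_j$. So our subsheaf is contained in
$\bigoplus\pi^*\cK_j\ot\cL$, and by Lemma \ref{koszul} its slope is at most
$-v+v/2$.

Otherwise $\cF_j\to\cM_j$ is nonzero for some $j\le j_0$. Since $\Gamma$ is
irreducible, this map is generically onto. A vector field transverse to
$\Delta$ acts bijectively on $\cM$, so the same holds for all $j\ge j_0$. It
follows that $\cH^\circ_j\to\pi^*(\cA_j/\cF_j)$ is onto for every $j$. The
quotient of $\cH$ by our subsheaf is thus the twist by $\cL$ of a globally
generated sheaf, and its slope is at least $v/2$.
\end{proof}

If $L$ is ample on $\tilde S$, the $L$-degrees of the subsheaves of $\cH$ are
bounded above. Hence $\cH$ is stable for the ample class $\pi^*\s+\epsilon L$
when $\epsilon>0$ is small.

\section{Variations of Hodge structure}

\subsection{Harmonic bundles}
We use the following results, on the complement of a simple normal crossing
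divisor in a projective manifold.

\smallskip\noindent (a) A stable parabolic Higgs bundle of rank $r$ on a
surface satisfies $ch_2\le c_1^2/2r$ \cite[Theorem 1.7]{M1}.

\smallskip\noindent (b) A parabolic Higgs bundle is polystable with trivial
characteristic numbers if and only if it has a pluriharmonic metric adapted to
the parabolic structure. The metric is unique up to automorphisms
\cite[Theorem 1.4]{M1}. It defines a flat connection.

\smallskip\noindent (c) A local system is semisimple if and only if it has a
tame pluriharmonic metric for which the residues of the Higgs field have purely
imaginary eigenvalues. This metric is unique up to flat automorphisms
\cite{JZ,M2}.

\smallskip\noindent (d) The orders of growth of the sections of a tame harmonic
bundle define a parabolic Higgs bundle. This construction commutes with
restriction to curves transverse to the smooth part of the boundary \cite{M2}.

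\smallskip
We can now prove \eqref{var}. Choose the parity so that $\cH\ne0$. By
Proposition \ref{stable} we may apply (a). Since $c_1(\cH)$ is exceptional, we
get
$$ch_2(\cH)\le c_1(\cH)^2/2r\le0,$$
and \eqref{var} follows from Proposition \ref{chern}.

\subsection{The case of equality}
Suppose that $(X,\Theta)$ is extremal, and choose either parity with
$\cH\neq0$. Then $ch_2(\cH)=0$ and $c_1(\cH)^2=0$, so $c_1(\cH)$ is numerically
trivial. By (b) we get a pluriharmonic metric on $(\bigoplus\cA_j,\theta)$ over
$S\cap U$, and a local system $\VV_S$. The Higgs field is nilpotent and $\cH$
is stable, so $\VV_S$ is irreducible by (c). To finish the proof of Theorem
\ref{ineq} we must pass from $S$ to $G$. This is done by the usual restriction
argument.

By the Lefschetz theorem for quasi-projective varieties \cite[II.5.1]{GM}, we
have $\pi_1(S\cap U)=\pi_1(U)$, and $\pi_1(C\cap U)$ maps onto this group when
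$C$ is a general hypersurface section of $S$. We regard $\VV_S$ as a local
system on $U$.

\bigskip\noindent{\bf Fact 4}. The local system $\VV=\VV_S$ does not depend on
the general surface $S$.

\begin{proof}
Let $S'$ be obtained from $S$ by replacing one of its equations by a general
one, of any degree. The curve $C=S\cap S'$ meets $\Delta$ transversely at
general points. By (d), the two harmonic bundles restrict on $C\cap U$ to
harmonic bundles with the same parabolic Higgs bundle. By (b) they have the
same monodromy, so $\VV_S\simeq\VV_{S'}$. By replacing the equations one at a
time, starting from the last, we can connect any two general surfaces to a
third.
\end{proof}

Give $\VV$ the pluriharmonic metric of (c), and let $(\cE,\theta_\cE)$ be the
resulting Higgs bundle on $U$. By uniqueness, its restriction to any general
surface is the harmonic bundle constructed above.

\bigskip\noindent{\bf Fact 5}. The Higgs bundles $(\cE,\theta_\cE)$ and
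$(\bigoplus\cA_j,\theta)$ on $U$ are isomorphic.

\begin{proof}
By (d), applied on a resolution of $(G,\Delta)$, the sections of $\cE$ whose
order of growth along $\Delta$ is nonpositive define a reflexive sheaf
$\bar\cE$ on $G$. The construction of \S3.1 makes sense on $G$ at the general
point of $\Delta$. Taking direct images, it defines a reflexive extension
$\bar\cH$ of $\bigoplus\cA_{j|U}$. Both Higgs fields have at most simple poles
on $\Delta$. For every general surface $S$, the Higgs sheaves $\bar\cE_{|S}$
and $\bar\cH_{|S}$ are isomorphic outside finitely many points, hence
isomorphic.

Choose the degrees of the equations of $S$ successively very large. By the
Enriques--Severi lemma, this isomorphism lifts to a morphism
$f:\bar\cE\to\bar\cH$, and the restriction map
$$\operatorname{Hom}(\bar\cE,\bar\cH\ot\Omega^1_G(\Delta))\longrightarrow
\operatorname{Hom}(\bar\cE_{|S},\bar\cH_{|S}\ot\Omega^1_S(\Delta))$$
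is injective. So $f$ commutes with the Higgs fields. Its determinant does not
vanish on $S$, which meets every divisor of $G$. Hence $f$ is an isomorphism.
\end{proof}

Let the unit circle act on $\cA_j$ with weight $j$. This multiplies $\theta$ by
scalars of modulus one, so it takes an adapted pluriharmonic metric to another
one. By the uniqueness in (b), it preserves the metric on every general
surface, and hence on $U$. So the $\cA_j$ are mutually orthogonal. This says
that $\VV$ is a polarized complex variation of Hodge structure with Hodge
bundles $\cA_j$ and Kodaira--Spencer map $\theta$ \cite[\S8]{S1}.

Finally we look at a general point of $\Delta$, with local equation $t$. There
$$\cH_j^\circ=\pi^*\cK_j+t^{\beta_j}\pi^*\cA_j .$$
Let $j_0$ be as in \S3.3. If $\beta_{j_0}<1$, all the parabolic weights but one
are equal, and $t\theta(\partial_t)$ induces zero on the graded pieces. If
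$\beta_{j_0}=1$, all the weights are equal, and the residue takes values in
$t\cA_{j_0}/t\cK_{j_0}$, which has rank at most one. By Simpson's table
\cite{S2}, the weights give the eigenvalues of the local monodromy, and the
graded residue gives its unipotent part. In both cases the monodromy differs
from a scalar by an endomorphism of rank at most one. Theorem \ref{ineq} is
proved. \qed

\subsection{Smooth Legendrian varieties}
We need a theorem of Buczy\'nski \cite{Bu}: a general hyperplane section of a
smooth Legendrian variety has a Legendrian embedding, given by a subsystem of
$|\cO(1)|$.

\begin{prop}\label{surface}
Let $X\subset\PP^5$ be a smooth Legendrian surface and $\Theta$ any line
bundle. Write $\Theta-\frac12K_X\equiv\tau h+\xi$ with $\xi\cdot h=0$. Let $k$
be the dimension of the kernel of multiplication by a general linear form on
$\bigoplus_{j\in\ZZ}H^1(X,\Theta(j))$. Let $a_i$ and $\mu$ be the invariants
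of the restriction of $\Theta$ to a general hyperplane section $C$. Then
$$\sum_i(i-\mu)^2a_i=\frac{d+g-1}3+2k+\xi^2 .$$
In particular $2k\le-\xi^2$.
\end{prop}

\begin{proof}
For large $j$, the restriction sequences give
$$\chi(\Theta(j))=\sum_{i\le j}h^0(C,\Theta(i))-k
=\sum_ia_i\binom{j-i+2}2-k .$$
Completing the square, we find
$$\chi(\Theta(j))=\frac d2\Big(j-\mu+\frac32\Big)^2
+\frac12\sum_i(i-\mu)^2a_i-\frac d8-k.$$
On the other hand, by Riemann--Roch and Noether's formula,
$$\chi(\Theta(j))=\frac d2(j+\tau)^2+\frac{\xi^2}2+\frac{2c_2-c_1^2}{24}.$$
By \eqref{LM} and adjunction, $2c_2-c_1^2=3d+2K_Xh=d+4g-4$. Comparing the
minima of the two quadratic polynomials, we get the formula. The inequality
follows from Theorem \ref{ineq}, applied to the Legendrian curve $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to show that $H^q(X,\Theta(j))=0$ for $0<q<n$ and all $j$, and
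that $(X,\Theta)$ is extremal. The vanishing means that $E$ is Cohen--Macaulay,
and then the $a_j$ are the same for $X$ and for a hyperplane section.

If $n=2$, Proposition \ref{surface} applies with $\xi=0$. It gives $k=0$, and
equality in \eqref{var}. A linear form is nilpotent on the finite dimensional
module $\bigoplus H^1(X,\Theta(j))$, so this module is zero.

If $n\ge3$, a general hyperplane section is Legendrian, and the restriction of
$\Theta$ to it is half-canonical. By induction, the map
$H^q(X,\Theta(j-1))\to H^q(X,\Theta(j))$ is onto for $q=1$ and injective for
$2\le q\le n-1$. These groups vanish when $|j|$ is large, hence for all $j$.
Extremality is inherited from the hyperplane section.
\end{proof}

Proposition \ref{surface} also restricts the Legendrian surfaces that have no
half-canonical bundle.

\begin{coro}
Every smooth Legendrian surface satisfies
$$8h^1(\cO_X)\le (K_Xh)^2/h^2-K_X^2.$$
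\end{coro}

\begin{proof}
Take $\Theta=\cO_X$. The cokernel of multiplication by a general linear form
has dimension $k$. It contains $H^1(\cO_X)$, since $H^1(\cO_X(-1))=0$.
\end{proof}

\section{Examples}

\subsection{Period maps}
Suppose that $(X,\cO_X)$ is extremal, and that $E$ is the homogeneous
coordinate ring of $X$. Then $A_0(W)=\CC$. This line is the first step of the
Hodge filtration of $\VV^+$. It defines locally a holomorphic period map from
$U$ to the projective space of flat sections. Let $H\subset Sp(V)$ be the
stabilizer of $X$.

\begin{prop}\label{torelli}
The differential of the period map identifies $A_2(W)$ with the normal space to
the orbit $H\cdot W$. If moreover $A(W)$ is Gorenstein with socle in degree
$2w$, then $\VV^+$ has a flat nondegenerate $(-1)^w$-symmetric form with values
in a local system of rank one. This form pairs $A_j$ with $A_{2w-j}$.
\end{prop}

\begin{proof}
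The Hamiltonian field of a quadric is tangent to a Lagrangian cone exactly when
the quadric vanishes on the cone. So the Lie algebra of $H$ is the space $I_2$
of quadrics containing $X$, and the tangent space to $H\cdot W$ is the image of
$I_2$ in $S^2W^*$. The quotient is $A_2(W)$. This proves the first claim, since
the differential of the period map is $\theta$.

In the Gorenstein case $\mu=w$, so $\beta_j+\beta_{2w-j}=1$. As $\cK$ is an
ideal of the algebra $\cA$, multiplication maps
$\cH_j^\circ\ot\cH^\circ_{2w-j}$ to $\pi^*\cK_{2w}$ at the general point of
$\Delta$. By Fact 2, $c_1(\cA_{2w})=(d-1)\s$, so $c_1(\cK_{2w})=-\s$. Multiply
this pairing by $(-1)^{j/2}$, so that $\theta$ becomes skew. On a general curve
we obtain a morphism of parabolic Higgs bundles
$$\cH\to\cH^*\ot\pi^*\cK_{2w}\ot\cL^2.$$
It is generically bijective and both sides have degree zero, so it is an
isomorphism. By (b) the pairing is flat on general curves, and therefore on
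$U$.
\end{proof}

In the examples below $H$ is reductive and $a_2=\dim G-\dim H$. So $H$ acts on
the affine variety $U$ with finite stabilizers, $U/H$ is an orbifold of
dimension $a_2$, and the period map is an immersion on it.

\subsection{The subadjoint varieties}
The following homogeneous Legendrian varieties are subcanonical and
arithmetically Gorenstein. The numbers $a_j$ are given by the Weyl dimension
formula.
$$\begin{array}{c|c|c|l}
X&\dim G&\dim H&a_0,a_1,a_2,\ldots\\ \hline
\PP^1\times\PP^1\times\PP^1&10&9&1,4,1\\
G_\o(3,6)&28&21&1,7,7,1\\
G(3,6)&55&35&1,10,20,10,1\\
\SS_6&136&66&1,16,70,112,70,16,1\\
E_7/P_7&406&133&1,28,273,1248,3003,4004,3003,\ldots,1
\end{array}$$

\begin{coro}\label{sub}
Let $U/H$ be the moduli space of Lagrangian subspaces that miss $X$.
\begin{enumerate}
\item For $G_\o(3,6)$, the period map is a local isomorphism from $U/H$ to the
complex ball of dimension seven.
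\item For $G(3,6)$, the variations $\VV^+$ and $\VV^-$ have Hodge numbers
$(1,20,1)$ and $(10,10)$.
\item For $\SS_6$, the variation $\VV^+$ has Hodge numbers $(1,70,70,1)$, and
the period map is locally a Legendrian immersion of $U/H$ in $\PP^{141}$.
\item For $E_7/P_7$, the variation $\VV^+$ has Hodge numbers
$$(1,273,3003,3003,273,1),$$
and the period map is an immersion on $U/H$.
\end{enumerate}
\end{coro}

\begin{proof}
Apply Theorem \ref{main} and Proposition \ref{torelli}. In (1), the flat
Hermitian form on $\VV^+$ has signature $(1,7)$, and $A_0$ is a positive line.
In (3), the affine tangent space to the image of the period map is
$A_0\op A_2$, which is Lagrangian for the flat symplectic form.
\end{proof}

The Hodge numbers in (2) are those of the primitive second cohomology of a
double EPW sextic, and of the middle cohomology of a Gushel--Mukai threefold
\cite{OG,DK}.

\subsection{Joins}
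The join of two Legendrian varieties $X_i\subset\PP V_i$ is Legendrian in
$\PP(V_1\op V_2)$, since its cone is the product of their cones.

\begin{prop}
The join of two extremal pairs, with the module $E_1\ot E_2$, is extremal.
\end{prop}

\begin{proof}
The join is smooth in codimension one and the module is Cohen--Macaulay. The
polynomials $\sum a_jT^j$ multiply, so the variance $\frac1d\sum(j-\mu)^2a_j$
is additive. The number $2(d+g-1)$ is the degree of the ramification divisor of
a finite linear projection of the cone to $\CC^{n+1}$. Taking a product of two
projections, we see that $(d+g-1)/d$ is additive too.
\end{proof}

\noindent{\it Example}. The twisted cubic, with its structure sheaf, has
$(a_j)=(1,2)$ and is extremal. The join of two twisted cubics has
$(a_j)=(1,4,4)$. The join of a twisted cubic with
$\PP^1\times\PP^1\times\PP^1$ has $(1,6,9,2)$, and the join of three twisted
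cubics has $(1,6,12,8)$. As in Corollary \ref{sub}(1), we obtain complex
hyperbolic structures on moduli spaces of dimensions $4$, $9$ and $12$. The
last one parametrizes the Lagrangian subspaces considered in \cite{JS}.

\medskip\noindent{\it Questions}. Are the variations $\VV^\pm$ of geometric
origin when $X$ is simply connected? Is the monodromy group in Corollary
\ref{sub}(1) a lattice? Can a smooth nonlinear Legendrian variety of Picard
number one have dimension greater than $27$?

\end{document}
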